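\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Hardy-Sobolev-Maz'ya inequalities]{A short proof of the sharp higher order Hardy-Sobolev-Maz'ya inequalities on half spaces of odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Yang proved that, in odd dimension $n$, the Hardy-Sobolev-Maz'ya inequality of order $\frac{n-1}{2}$ on the half space holds with the Euclidean Sobolev constant. We give a short proof of this result (Theorem \ref{main}). Integration by parts in one variable yields an integral representation whose kernel is a product of two positive semidefinite Euclidean kernels. The Cauchy-Schwarz inequality then reduces the theorem to Lieb's sharp inequality on $\mathbb{R}^n$. The proof needs no Helgason-Fourier transform, heat kernel, Legendre function or spectral theory.
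\end{abstract}

\maketitle

\section{Introduction}

For an integer $1\leq k<\frac n2$, the sharp Sobolev inequality of order $k$ is (see \cite{au,ta,lie,ct})
\begin{equation}\label{sob}
\int_{\mathbb{R}^{n}}|\nabla^{k}g|^{2}dx\geq S_{n,k}\left(\int_{\mathbb{R}^{n}}|g|^{\frac{2n}{n-2k}}dx\right)^{\frac{n-2k}{n}},\qquad g\in C_0^\infty(\mathbb{R}^n),
\end{equation}
where $\int|\nabla^k g|^2dx=\int g(-\Delta)^kg\,dx$ and
\[
S_{n,k}=\frac{\Gamma(\frac n2+k)}{\Gamma(\frac n2-k)}\,|\mathbb{S}^n|^{2k/n}.
\]
Maz'ya (\cite{maz}, Section 2.1.6) found that on $\mathbb{R}^n_+=\{x_1>0\}$, $n\geq3$, an inequality of this kind survives when the optimal Hardy term is subtracted:
\begin{equation}\label{hsm}
\int_{\mathbb{R}^{n}_{+}}|\nabla g|^{2}dx-\frac14\int_{\mathbb{R}^{n}_{+}}\frac{g^{2}}{x_{1}^{2}}dx\geq C_n\left(\int_{\mathbb{R}^{n}_{+}}|g|^{\frac{2n}{n-2}}dx\right)^{\frac{n-2}{n}},\qquad g\in C_0^\infty(\mathbb{R}^n_+).
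\end{equation}
Whether the subtraction lowers the best constant depends on the dimension. The first part of the next theorem is due to Hebey \cite{heb} (see also \cite{te}), and the second to Benguria, Frank and Loss \cite{bfl}.

\begin{theorem}\label{first}
The best constant in \eqref{hsm} satisfies $C_n<S_{n,1}$ for $n\geq4$, while $C_3=S_{3,1}$.
\end{theorem}

The higher order problem is naturally posed on hyperbolic space. Give the unit ball $\mathbb{B}^n$ the metric $4(1-|x|^2)^{-2}|dx|^2$, and let $dV$ and $\Delta_{\mathbb{H}}$ be its volume element and Laplace-Beltrami operator. The GJMS operator of order $2k$ (see \cite{GJMS,liu}) and the corresponding Hardy constant are
\[
P_k=\prod_{j=1}^{k}\left(-\Delta_{\mathbb{H}}-\frac{(n-1)^2}{4}+\Big(j-\frac12\Big)^2\right),\qquad c_k=\prod_{j=1}^{k}\frac{(2j-1)^2}{4}.
\]
Lu and Yang \cite{LY1} extended Maz'ya's inequality to these operators.

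\begin{theorem}\label{higher}
If $2\leq k<\frac n2$, then for some $C>0$ and all $u\in C_0^\infty(\mathbb{B}^n)$,
\[
\int_{\mathbb{B}^n}(P_ku)u\,dV-c_k\int_{\mathbb{B}^n}u^2dV\geq C\left(\int_{\mathbb{B}^n}|u|^{\frac{2n}{n-2k}}dV\right)^{\frac{n-2k}{n}}.
\]
\end{theorem}

For $n\geq 2k+2$, extremals of this inequality are studied in the recent papers \cite{LT,CC}. For $n=2k+1$ the best constant is $S_{n,k}$. This was shown for $n=5$ in \cite{LY1}, for $n=7$ by Hong \cite{Hong}, and for every odd $n\geq5$ by Lu and Yang (\cite{LY2}, Theorem 1.6 of the arXiv version). Our purpose is to give a simpler proof of that theorem. The proof includes $n=3$, and it uses neither Theorem \ref{first} nor Theorem \ref{higher}.

\begin{theorem}\label{main}
Let $k\geq1$ and $n=2k+1$. Every $u\in C_0^\infty(\mathbb{B}^n)$ satisfies
\begin{equation}\label{hyp}
\int_{\mathbb{B}^n}(P_ku)u\,dV-c_k\int_{\mathbb{B}^n}u^2dV\geq S_{n,k}\left(\int_{\mathbb{B}^n}|u|^{2n}dV\right)^{\frac1n}.
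\end{equation}
Equivalently, every $g\in C_0^\infty(\mathbb{B}^n)$ satisfies
\begin{equation}\label{ball}
\int_{\mathbb{B}^n}|\nabla^kg|^2dx-4^kc_k\int_{\mathbb{B}^n}\frac{g^2}{(1-|x|^2)^{2k}}dx\geq S_{n,k}\left(\int_{\mathbb{B}^n}|g|^{2n}dx\right)^{\frac1n},
\end{equation}
or again, every $g\in C_0^\infty(\mathbb{R}^n_+)$ satisfies
\begin{equation}\label{half}
\int_{\mathbb{R}^n_+}|\nabla^kg|^2dx-c_k\int_{\mathbb{R}^n_+}\frac{g^2}{x_1^{2k}}dx\geq S_{n,k}\left(\int_{\mathbb{R}^n_+}|g|^{2n}dx\right)^{\frac1n}.
\end{equation}
The constant $S_{n,k}$ is best possible, and the inequalities are strict for nonzero functions.
\end{theorem}

We know of two earlier proofs for general $k$. The one in \cite{LY2} uses the Plancherel formula on $\mathbb{B}^n$ to compare $P_k-c_k$ with
\begin{equation}\label{Q}
Q=\prod_{j=0}^{k-1}(L+j^2),\qquad\text{where } L=-\Delta_{\mathbb{H}}-k^2,
\end{equation}
and then bounds the kernel of $Q^{-1}$ by a Riesz kernel. Most of the work lies in finding the kernel of $Q^{-1}$. The Legendre function formula for the resolvent is extended to the bottom of the spectrum by means of the explicit heat kernel. It is then expanded into sums with Gamma function coefficients, and an induction gives the Green's functions of a two-parameter family of products that contains $Q$. The second proof \cite{LY3} also covers fractional orders. It rests on the Helgason-Fourier transform and on identities for special functions.

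We keep the operator $Q$ and the Riesz bound, but we never construct $Q^{-1}$. Apart from that bound, we need only two properties of the elementary kernel $G$ defined in \eqref{G}:
\begin{itemize}
\item $G$ recovers a test function $u$ from $Qu$. This comes from the single product rule identity \eqref{key}.
\item $G$ is positive semidefinite. Indeed, up to weights it is the product of $|x-y|^{-1}$ and the reflected Newton kernel.
\end{itemize}
The first property alone would not suffice, since $Q$ has many fundamental solutions. The second takes the place of the spectral analysis that singles out $Q^{-1}$ among them. Finally, the comparison of $P_k-c_k$ with $Q$ is read off from the coefficients of two polynomials.

\begin{remark}
The operator $Q$, the formula for $G$ and its Riesz bound appear in \cite{LY2}. The idea of reaching the sharp constant through duality and a pointwise kernel bound goes back to \cite{bfl}. The kernel $G$ had also occurred in integral geometry, as one of the potentials with which Rubin inverts the horospherical transform. Our recursion \eqref{rec} is a form of the recursion for those potentials, for which he sketches a proof by spherical means and integration by parts (\cite{Ru}, Section 2.4 of the arXiv version). Reflection positivity of the Newton kernel is classical (see \cite{FL}), and the way we multiply two positive kernels is Schur's. What we add is the observation that these facts prove Theorem \ref{main} directly, together with a short verification of each.
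\end{remark}

Section 2 collects the standard facts that we quote. The integral representation is derived in Section 3. In Section 4 we estimate the quadratic form of $G$ and deduce Theorem \ref{main}.

\section{Notations and preliminaries}

From now on $n=2k+1\geq3$, and $L$ and $Q$ are given by \eqref{Q}. Functions on hyperbolic space are real valued. We write $\langle u,v\rangle=\int uv\,dV$, and $\|\cdot\|_p$ is the norm of $L^p(dV)$.

\subsection{The half space and ball models}
The ball model is isometric to $\mathbb{H}^n=(\mathbb{R}^n_+,x_1^{-2}|dx|^2)$, so \eqref{hyp} may be proved on $\mathbb{H}^n$. There
\begin{equation}\label{lap}
dV=x_1^{-n}dx,\qquad \Delta_{\mathbb{H}}=x_1^2\Delta-(n-2)x_1\partial_{x_1}.
\end{equation}
For $y=(y_1,y')$ let $y^*=(-y_1,y')$. The hyperbolic distance $\rho=\rho(x,y)$ satisfies
\begin{equation}\label{dist}
2\sinh\frac\rho2=\frac{|x-y|}{\sqrt{x_1y_1}},\qquad 2\cosh\frac\rho2=\frac{|x-y^*|}{\sqrt{x_1y_1}}.
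\end{equation}
In both models the metric is $\varphi^{-2}|dx|^2$, with $\varphi=x_1$ or $\varphi=\frac{1-|x|^2}{2}$, and the conformal covariance of $P_k$ reads (see \cite{GJMS}, \cite[Theorem 2.3]{liu}, \cite{LY1})
\begin{equation}\label{cov}
P_ku=\varphi^{k+\frac n2}(-\Delta)^k\big(\varphi^{k-\frac n2}u\big).
\end{equation}
This identity serves only to translate \eqref{hyp} into \eqref{ball} and \eqref{half}.

\subsection{Spherical means}
In geodesic polar coordinates $(\rho,\theta)$ about a point $x$, we have $dV=(\sinh\rho)^{n-1}d\rho\,d\theta$ and
\[
\Delta_{\mathbb{H}}=\partial_\rho^2+(n-1)\coth\rho\,\partial_\rho+(\sinh\rho)^{-2}\Delta_{\mathbb{S}^{n-1}}.
\]
We take $t=\sinh^2\frac\rho2=\frac12(\cosh\rho-1)$ as the radial variable. For $v\in C_0^\infty(\mathbb{H}^n)$, let $M_v(t)$ be the mean of $v$ over the sphere with center $x$ and radius $\rho$. By the chain rule,
\begin{equation}\label{mean}
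dV=2(\sinh\rho)^{n-2}dt\,d\theta,\qquad M_{\Delta_{\mathbb{H}}v}=t(1+t)M_v''+\Big(\frac n2+nt\Big)M_v'.
\end{equation}
The function $M_v$ vanishes for large $t$. As $t\to0$, we have $M_v\to v(x)$ and $tM_v'=\tanh\frac\rho2\,\partial_\rho M_v\to0$.

\subsection{The Hardy-Littlewood-Sobolev inequality on $\mathbb{R}^n$}
Put $\gamma=(4\pi)^k(k-1)!$, so that $(\gamma|x-y|)^{-1}$ is the kernel of $(-\Delta)^{-k}$ on $\mathbb{R}^{2k+1}$. If $F:\mathbb{R}^n\to\mathbb{C}$ is continuous with compact support, then
\begin{equation}\label{hls}
0\leq\frac1\gamma\int_{\mathbb{R}^n}\int_{\mathbb{R}^n}\frac{F(x)\overline{F(y)}}{|x-y|}\,dx\,dy\leq\frac1{S_{n,k}}\left(\int_{\mathbb{R}^n}|F|^{\frac{2n}{2n-1}}dx\right)^{\frac{2n-1}{n}}.
\end{equation}
The lower bound holds because $|x|^{-1}$ has positive Fourier transform. The upper bound is Lieb's sharp inequality \cite{lie}, and is just the dual form of \eqref{sob}.

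\section{An integral representation for the operator $\prod_{j=0}^{k-1}(L+j^2)$}

For $x\neq y$ and $\rho=\rho(x,y)$, define
\begin{equation}\label{G}
G(x,y)=\frac1\gamma\cdot\frac{1}{2\sinh\frac\rho2\,\big(\cosh\frac\rho2\big)^{n-2}}.
\end{equation}
In the variable $t$, integration against $G$ amounts to taking a moment of the spherical mean. Each factor of $Q$ lowers the order of this moment by one.

\begin{lemma}\label{rep}
For all $u\in C_0^\infty(\mathbb{H}^n)$ and $x\in\mathbb{H}^n$,
\[
u(x)=\int_{\mathbb{H}^n}G(x,y)\,Qu(y)\,dV_y.
\]
\end{lemma}

\begin{proof}
Fix $x$. For $v\in C_0^\infty(\mathbb{H}^n)$ set
\[
I_0(v)=v(x),\qquad I_j(v)=\frac1{(j-1)!}\int_0^\infty t^{j-1}M_v(t)\,dt\quad(1\leq j\leq k).
\]
Let $1\leq j\leq k$, $M=M_v$ and $w=(L+(k-j)^2)v=-\Delta_{\mathbb{H}}v-j(2k-j)v$. By \eqref{mean} and the product rule,
\begin{equation}\label{key}
\begin{split}
-t^{j-1}M_w&=t^{j-1}\Big[t(1+t)M''+\Big(\frac n2+nt\Big)M'+j(2k-j)M\Big]\\
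&=\frac{d}{dt}\Big[t^j(1+t)M'+(2k-j)t^jM\Big]+\Big(\frac n2-j\Big)t^{j-1}M'.
\end{split}
\end{equation}
The last bracket tends to $0$ at both ends of $(0,\infty)$. Also $-\int_0^\infty t^{j-1}M'dt=(j-1)!\,I_{j-1}(v)$, for $j=1$ as well as for $j\geq2$. Integrating \eqref{key} therefore gives
\begin{equation}\label{rec}
I_j\big((L+(k-j)^2)v\big)=\Big(\frac n2-j\Big)I_{j-1}(v).
\end{equation}
Using \eqref{rec} for $j=k,k-1,\dots,1$ removes the factors of $Q$ one at a time:
\[
I_k(Qu)=\prod_{j=1}^k\Big(\frac n2-j\Big)\,u(x)=\frac{\Gamma(\frac n2)}{\sqrt\pi}\,u(x)=\frac{2\pi^k}{|\mathbb{S}^{n-1}|}\,u(x).
\]
On the other hand, the formula for $dV$ in \eqref{mean} and $\sinh\rho=2\sinh\frac\rho2\cosh\frac\rho2$ give
\[
I_k(v)=\frac{1}{(k-1)!\,|\mathbb{S}^{n-1}|}\int_{\mathbb{H}^n}\frac{(\sinh\frac\rho2)^{2k-2}}{2(\sinh\rho)^{2k-1}}\,v\,dV
=\frac{2\pi^k}{|\mathbb{S}^{n-1}|}\int_{\mathbb{H}^n}G(x,y)v(y)\,dV_y.
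\]
Taking $v=Qu$ proves the lemma.
\end{proof}

\section{Positivity of the kernel and Proof of Theorem \ref{main}}

By \eqref{dist},
\begin{equation}\label{prod}
G(x,y)=\frac{2^{n-2}}{\gamma}\cdot\frac{(x_1y_1)^k}{|x-y|\,|x-y^*|^{n-2}}.
\end{equation}
This kernel is symmetric and locally integrable, so
\[
B(f,h)=\int_{\mathbb{H}^n}\int_{\mathbb{H}^n}G(x,y)f(x)h(y)\,dV_x\,dV_y
\]
defines a symmetric bilinear form on $C_0^\infty(\mathbb{H}^n)$.

\begin{lemma}\label{form}
For every nonzero $f\in C_0^\infty(\mathbb{H}^n)$,
\[
0\leq B(f,f)<S_{n,k}^{-1}\,\|f\|_{\frac{2n}{2n-1}}^2.
\]
\end{lemma}

\begin{proof}
Below, $C$ denotes various positive constants depending only on $n$. The Euclidean Poisson kernel has the Fourier representation (\cite{SW}, Chapter I)
\[
\frac{s}{(s^2+|z|^2)^{n/2}}=C\int_{\mathbb{R}^{n-1}}e^{-s|\xi|+iz\cdot\xi}\,d\xi,\qquad s>0,\quad z\in\mathbb{R}^{n-1}.
\]
Put $z=x'-y'$ and integrate over $s>x_1+y_1$ to obtain
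\[
\frac1{|x-y^*|^{n-2}}=C\int_{\mathbb{R}^{n-1}}e^{-(x_1+y_1)|\xi|+i(x'-y')\cdot\xi}\,\frac{d\xi}{|\xi|}.
\]
Insert this into \eqref{prod}, and let $F_\xi(x)=x_1^{k-n}e^{-x_1|\xi|+ix'\cdot\xi}f(x)$, extended by zero to $\mathbb{R}^n$. By the lower bound in \eqref{hls},
\[
B(f,f)=C\int_{\mathbb{R}^{n-1}}\left(\int_{\mathbb{R}^n}\int_{\mathbb{R}^n}\frac{F_\xi(x)\overline{F_\xi(y)}}{|x-y|}\,dx\,dy\right)\frac{d\xi}{|\xi|}\geq0.
\]
Fubini's theorem applies here because $x_1$ is bounded away from zero on the compact support of $f$, and $|\xi|^{-1}$ is locally integrable in dimension $n-1\geq2$.

For the upper bound, $\cosh\frac\rho2>1$ and \eqref{dist} give
\[
0<G(x,y)<\frac{\sqrt{x_1y_1}}{\gamma|x-y|},\qquad x\neq y.
\]
Let $F=x_1^{\frac12-n}|f|$, so that $F^{\frac{2n}{2n-1}}dx=|f|^{\frac{2n}{2n-1}}dV$. By the upper bound in \eqref{hls},
\[
B(f,f)<\frac1\gamma\int_{\mathbb{R}^n_+}\int_{\mathbb{R}^n_+}\frac{F(x)F(y)}{|x-y|}\,dx\,dy\leq S_{n,k}^{-1}\,\|f\|_{\frac{2n}{2n-1}}^2.\qedhere
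\]
\end{proof}

\medskip

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $u\in C_0^\infty(\mathbb{H}^n)$ be nonzero and let $f=u^{2n-1}\in C_0^\infty(\mathbb{H}^n)$. By Lemma \ref{rep},
\[
B(f,Qu)=\langle f,u\rangle=\|u\|_{2n}^{2n},\qquad B(Qu,Qu)=\langle Qu,u\rangle.
\]
By Lemma \ref{form}, $B$ is positive semidefinite, so the Cauchy-Schwarz inequality gives
\[
\|u\|_{2n}^{4n}\leq B(f,f)\,\langle Qu,u\rangle.
\]
The same lemma gives $B(f,f)<S_{n,k}^{-1}\|u\|_{2n}^{4n-2}$. Hence
\begin{equation}\label{Qsob}
\langle Qu,u\rangle>S_{n,k}\|u\|_{2n}^2.
\end{equation}

Next, expand $P_k=\prod_{j=0}^{k-1}(L+(j+\frac12)^2)$ and $Q=\prod_{j=0}^{k-1}(L+j^2)$ in powers of $L$. Each coefficient of $P_k$ is at least the corresponding coefficient of $Q$, and the constant terms are $c_k$ and $0$. Thus $P_k-c_k-Q$ is a polynomial in $L$ with nonnegative coefficients. By \eqref{lap}, $Lv=-x_1^{k+1}\operatorname{div}\big(x_1\nabla(x_1^{-k}v)\big)$, and so
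\[
\langle Lv,v\rangle=\int_{\mathbb{R}^n_+}x_1\big|\nabla(x_1^{-k}v)\big|^2dx\geq0,\qquad v\in C_0^\infty(\mathbb{H}^n).
\]
With $v=L^mu$, the symmetry of $L$ gives $\langle L^{2m}u,u\rangle=\langle v,v\rangle\geq0$ and $\langle L^{2m+1}u,u\rangle=\langle Lv,v\rangle\geq0$ for all $m\geq0$. Therefore
\[
\langle P_ku,u\rangle-c_k\|u\|_2^2\geq\langle Qu,u\rangle.
\]
Together with \eqref{Qsob}, this proves \eqref{hyp} with strict inequality.

To pass to the Euclidean forms, put $u=\varphi^{1/2}g$ in either model. Since $k-\frac n2=-\frac12$ and $dV=\varphi^{-n}dx$, we obtain from \eqref{cov}
\[
\langle P_ku,u\rangle=\int|\nabla^kg|^2dx,\qquad \|u\|_2^2=\int\frac{g^2}{\varphi^{2k}}\,dx,\qquad \|u\|_{2n}^{2n}=\int|g|^{2n}dx.
\]
So \eqref{hyp}, \eqref{ball} and \eqref{half} are equivalent.

Finally, every function in $C_0^\infty(\mathbb{R}^n)$ has a translate supported in $\mathbb{R}^n_+$. If \eqref{half} held with a constant larger than $S_{n,k}$, dropping the Hardy term would give \eqref{sob} with that constant, which is impossible. \qed

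\begin{thebibliography}{99}

\bibitem{au} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{bfl} R. D. Benguria, R. L. Frank and M. Loss, \emph{The sharp constant in the Hardy-Sobolev-Maz'ya inequality in the three dimensional upper half-space}, Math. Res. Lett. 15 (2008), 613--622.

\bibitem{CC} H. Chen and R. Chen, \emph{On Poincar\'e-Sobolev levels for fractional GJMS operators on hyperbolic space}, arXiv:2602.03299.

\bibitem{ct} A. Cotsiolis and N. K. Tavoularis, \emph{Best constants for Sobolev inequalities for higher order fractional derivatives}, J. Math. Anal. Appl. 295 (2004), 225--236.

\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{Inversion positivity and the sharp Hardy-Littlewood-Sobolev inequality}, Calc. Var. Partial Differential Equations 39 (2010), 85--99.

\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian. I. Existence}, J. London Math. Soc. (2) 46 (1992), 557--565.

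\bibitem{heb} E. Hebey, \emph{Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities}, Courant Lecture Notes in Mathematics 5, 1999.

\bibitem{Hong} Q. Hong, \emph{Sharp constant in third-order Hardy-Sobolev-Maz'ya inequality in the half space of dimension seven}, Int. Math. Res. Not. IMRN (2021), 8322--8336.

\bibitem{lie} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. (2) 118 (1983), 349--374.

\bibitem{liu} G. Liu, \emph{Sharp higher-order Sobolev inequalities in the hyperbolic space $\mathbb{H}^n$}, Calc. Var. Partial Differential Equations 47 (2013), 567--588.

\bibitem{LT} G. Lu and C. Tao, \emph{Existence and symmetry of extremals for the high order Hardy-Sobolev-Maz'ya inequalities}, arXiv:2602.05203.

\bibitem{LY1} G. Lu and Q. Yang, \emph{Paneitz operators on hyperbolic spaces and high order Hardy-Sobolev-Maz'ya inequalities on half spaces}, Amer. J. Math. 141 (2019), 1777--1816.

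\bibitem{LY2} G. Lu and Q. Yang, \emph{Green's functions of Paneitz and GJMS operators on hyperbolic spaces and sharp Hardy-Sobolev-Maz'ya inequalities on half spaces}, Adv. Math. 398 (2022), 108156; arXiv:1903.10365.

\bibitem{LY3} G. Lu and Q. Yang, \emph{Explicit formulas of fractional GJMS operators on hyperbolic spaces and sharp fractional Poincar\'e-Sobolev and Hardy-Sobolev-Maz'ya inequalities}, arXiv:2310.15973.

\bibitem{maz} V. G. Maz'ya, \emph{Sobolev Spaces}, Springer-Verlag, Berlin, 1985.

\bibitem{Ru} B. Rubin, \emph{New inversion formulas for the horospherical transform}, J. Geom. Anal. 27 (2017), 908--946; arXiv:1412.3343.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{ta} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) 110 (1976), 353--372.

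\bibitem{te} A. Tertikas and K. Tintarev, \emph{On existence of minimizers for the Hardy-Sobolev-Maz'ya inequality}, Ann. Mat. Pura Appl. (4) 186 (2007), 645--662.

\end{thebibliography}

\end{document}
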